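\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\overline{\mathbb B}}
\newcommand{\s}{\mathbb S}
\newcommand{\kA}{\mathcal A}
\newcommand{\kH}{\mathcal H}
\newcommand{\kL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof of the principle of linearized stability]{A short proof of the principle of linearized stability in interpolation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the theorem of Matioc and Walker on exponential stability for quasilinear parabolic equations in admissible interpolation spaces from a single a priori estimate. The estimate involves only autonomous analytic semigroups, and it also gives decay in the domain of the linearization.
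\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

According to the principle of linearized stability, an equilibrium attracts nearby solutions at an exponential rate if its linearization has a negative spectral bound. For semilinear parabolic equations this follows quickly from the variation-of-constants formula, see \cite[Theorem 5.1.1]{H81}. For the quasilinear problem
\begin{equation}\label{EE}
\dot v+A(v)v=f(v)\,,\quad t>0\,,\qquad v(0)=v^0\,,
\end{equation}
that argument does not close, because the nonlinear remainder has the same order as the linear part. The difficulty has been overcome in many settings. We mention \cite{D89,G88,Lu85,PF81} and, for approaches through H\"older, $L_p$, and continuous maximal regularity, \cite{L95}, \cite{PSZ09}, and \cite{LS20}, respectively. Maximal regularity ties the result to a particular phase space. Matioc and Walker \cite[Theorem 1.3]{MW20} proved the principle in an arbitrary admissible interpolation space, in the framework of Amann \cite{Am93}. Our purpose is to give a simpler proof of their theorem under the same hypotheses.

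\medskip

Let $E_1\hookrightarrow E_0$ be a densely embedded pair of real or complex Banach spaces. In the real case, spectra and resolvents refer to the complexification. We write $A\in\kH(E_1,E_0)$ if $A\in\kL(E_1,E_0)$ and $-A$, with domain $E_1$, generates an analytic $C_0$-semigroup on $E_0$. For each $\theta\in(0,1)$ let $E_\theta:=(E_0,E_1)_\theta$, where $(\cdot,\cdot)_\theta$ is any admissible interpolation functor of exponent $\theta$, see \cite[I.Section 2.11]{Am95}. The norm of $E_\theta$ is denoted by $\|\cdot\|_\theta$ and its closed balls by $\bB_{E_\theta}(x,r)$. Recall that $E_\eta\hookrightarrow E_\theta$ for $\theta<\eta$ and that
\begin{equation}\label{int}
\|x\|_\theta\le c\,\|x\|_0^{1-\theta}\|x\|_1^\theta\,,\qquad x\in E_1\,.
\end{equation}
The standing assumptions are
\begin{equation}\label{a1}
0<\gamma\le\beta<\alpha<1\,,\qquad O_\beta\subset E_\beta\ \text{ is open and nonempty}\,,
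\end{equation}
and, with $C^{1-}$ standing for local Lipschitz continuity,
\begin{equation}\label{a2}
(A,f)\in C^{1-}\big(O_\beta,\kH(E_1,E_0)\times E_\gamma\big)\,.
\end{equation}
Put $O_\theta:=O_\beta\cap E_\theta$ for $\theta\in[\beta,1]$. A \emph{solution} of \eqref{EE} on $[0,T)$ is a function
\begin{equation}\label{class}
v\in C([0,T),O_\alpha)\cap C((0,T),E_1)\cap C^1((0,T),E_0)
\end{equation}
which satisfies \eqref{EE} pointwise and is H\"older continuous in $E_\beta$ on compact subintervals of $[0,T)$.

From the well-posedness theory we need only local existence and uniqueness. This result is due to Amann \cite[Theorem 12.1]{Am93}, see also \cite[Theorem 1.1]{MW20}.

\begin{thm}[Local existence]\label{T1}
Assume \eqref{a1}--\eqref{a2}. For every $v^0\in O_\alpha$, problem \eqref{EE} has a unique maximal solution $v(\cdot;v^0)$, defined on an interval $[0,t^+(v^0))$. The function $t^+$ is locally bounded away from zero on $O_\alpha$, and
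\begin{equation}\label{shift}
t^+(v^0)=s+t^+\big(v(s;v^0)\big)\,,\qquad 0\le s<t^+(v^0)\,.
\end{equation}
\end{thm}

Now consider an equilibrium
\begin{equation}\label{a3}
v_*\in O_1\,,\qquad A(v_*)v_*=f(v_*)\,,
\end{equation}
such that
\begin{equation}\label{a4}
\text{the maps}\quad f,\ A(\cdot)v_*:O_\beta\to E_0\quad\text{have Fr\'echet derivatives at }v_*\,.
\end{equation}
The linearization at $v_*$ is
\[
\bA:=K-A(v_*)\,,\qquad\text{where}\quad K:=\p f(v_*)-(\p A(v_*)[\cdot])v_*\in\kL(E_\beta,E_0)\,,
\]
and the spectral hypothesis reads
\begin{equation}\label{a5}
-\omega_0:=\sup\{\mathrm{Re}\,\lambda\,:\,\lambda\in\sigma(\bA)\}<0\,.
\end{equation}
If the second summand in \eqref{stable} is dropped, the following statement is \cite[Theorem 1.3]{MW20}.

\begin{thm}[Exponential stability]\label{T2}
Assume \eqref{a1}--\eqref{a2} and \eqref{a3}--\eqref{a5}, and let $\omega\in(0,\omega_0)$. There exist $\ve_0>0$ and $M\ge1$ such that every $v^0\in\bB_{E_\alpha}(v_*,\ve_0)$ satisfies $t^+(v^0)=\infty$ and
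\begin{equation}\label{stable}
\|v(t;v^0)-v_*\|_\alpha+\min\{t,1\}^{1-\alpha}\|v(t;v^0)-v_*\|_1\le Me^{-\omega t}\|v^0-v_*\|_\alpha\,,\quad t>0\,.
\end{equation}
\end{thm}

The proof in \cite{MW20} views the equation for $v-v_*$ as a nonautonomous linear problem and shows that its evolution operator decays. The available rate of decay depends on a H\"older seminorm of the unknown solution, which must therefore be kept small for all times. This is done by a bootstrap in a set of H\"older paths in an auxiliary interpolation space, started with the help of Lipschitz dependence on the data. A blow-up criterion then gives global existence, and a further estimate gives the decay. The later stability theorem in time-weighted spaces \cite{MSW24} is deduced from \cite[Theorem 1.3]{MW20}, and the treatment of non-isolated equilibria in \cite{MW26} uses the same scheme of H\"older paths and evolution operators.

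The proof below is shorter because it includes the $E_1$-norm in the quantity to be estimated. With that norm at hand, the semilinear argument bounds the $E_\alpha$-norm. Moreover, a bound in $E_1$ controls $\dot v$ in $E_0$, so H\"older continuity in time follows from \eqref{int} and need not be propagated. This H\"older continuity in turn lets us recover the $E_1$-norm by freezing the operator on a short time interval. The resulting inequality yields decay and global existence together. Evolution operators enter only through local existence, and no estimate from the local theory is used afterwards.

\begin{rem}\label{R1}
(i) The individual devices are classical. Freezing the operator at the final time is a tool of the linear nonautonomous theory, see Acquistapace and Terreni \cite{AT85,AT87}. Subtracting the final value of the forcing term is the usual way to treat H\"older continuous data \cite[Section 4.3]{L95}. A weighted supremum is absorbed as in the interior Schauder estimates \cite[Section 6.1]{GT}, and related time weights appear in \cite{LS20,MSW24}. The reformulation \eqref{U} is the one used in \cite{MW20}. Our contribution is to combine these devices into the closed nonlinear estimate of Proposition~\ref{P1}.

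(ii) The conditions $\gamma>0$ and $\beta<\alpha$ are needed only for Theorem~\ref{T1}. If $\gamma=0$ and $\beta=\alpha$, the proof still gives \eqref{stable} on $(0,T)$ for every function in the class \eqref{class} which satisfies \eqref{EE} and starts near $v_*$. We make no existence claim in that case.
\end{rem}

For completeness, Section~\ref{Sec:2} recalls the standard proof of Theorem~\ref{T1}. Theorem~\ref{T2} is proved in Section~\ref{Sec:3}, which can be read independently. Section~\ref{Sec:4} spells out \eqref{stable} for two Muskat problems.

\section{Proof of Theorem~\ref{T1}}\label{Sec:2}

We follow the contraction argument of \cite{A86} and \cite[Section 2]{MW20}; nothing in this section is new. It rests on the following linear result, see \cite[I.Theorem 1.3.1 and II.Theorems 1.2.1, 5.2.1, 5.3.1]{Am95}.

\smallskip

{\it Given $\bar A\in\kH(E_1,E_0)$, $\rho\in(0,1)$, and $\ell>0$, there are a neighborhood $\mathcal N$ of $\bar A$ in $\kL(E_1,E_0)$ and $c>0$ with the following property. Let $T\in(0,1]$ and $\|x\|_\alpha\le\ell$, and let $(A_j,f_j):[0,T]\to\mathcal N\times E_\gamma$, $j=1,2$, have norm at most $\ell$ in $C^\rho([0,T],\kL(E_1,E_0)\times E_\gamma)$. Then
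\[
\dot z+A_j(t)z=f_j(t)\,,\quad 0<t\le T\,,\qquad z(0)=x\,,
\]
has exactly one solution $z_j\in C([0,T],E_\alpha)\cap C((0,T],E_1)\cap C^1((0,T],E_0)$, and for $s,t\in[0,T]$,}
\begin{align}
\|z_j(t)-z_j(s)\|_\beta&\le c\,|t-s|^{\alpha-\beta}\,,\label{l1}\\
\|z_1(t)-z_2(t)\|_\beta&\le c\,T^{\alpha-\beta}\|(A_1-A_2,f_1-f_2)\|_{C([0,T],\kL(E_1,E_0)\times E_\gamma)}\,.\label{l2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\bar v\in O_\alpha$ and $\rho\in(0,\alpha-\beta)$. For $v^0\in\bB_{E_\alpha}(\bar v,\ve)$, the set
\[
\mathcal V:=\big\{w:[0,T]\to E_\beta\,:\,w(0)=v^0,\ \|w(t)-w(s)\|_\beta\le|t-s|^\rho\ \text{ for all }s,t\big\}
\]
is closed in $C([0,T],E_\beta)$. If $\ve$ and $T$ are small, all $w\in\mathcal V$ take values in a small ball of $E_\beta$ about $\bar v$ on which $(A,f)$ is Lipschitz continuous. The linear result, with $\bar A=A(\bar v)$ and a fixed $\ell$, then applies to the data $(A(w),f(w))$ and $x=v^0$. Call the solution $\Lambda w$. For small $T$, independent of $v^0$, the map $\Lambda$ sends $\mathcal V$ into itself by \eqref{l1} and is a contraction by \eqref{l2}. Its fixed point solves \eqref{EE} on $[0,T)$.

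Two solutions with the same initial value both belong to $\mathcal V$ if $\rho$ is below their H\"older exponents and $T$ is small. Being fixed points of $\Lambda$, they agree near $t=0$. Repeating this at the last time up to which they agree shows that they coincide wherever both are defined. Hence there is a unique maximal solution $v=v(\cdot;v^0)$. Finally, $v(s+\cdot)$ is a solution with initial value $v(s)$, and any extension of it extends $v$. This gives \eqref{shift}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{Sec:3}

Fix $0<\omega<\nu<\omega_0$. For $u:=v-v_*$, the differential equation in \eqref{EE} becomes
\begin{equation}\label{U}
\dot u=\kA(u)u+g(u)\,,
\end{equation}
where
\[
\kA(x):=K-A(v_*+x)\,,\qquad g(x):=f(v_*+x)-A(v_*+x)v_*-Kx\,.
\]
By \eqref{a2} and $E_\alpha\hookrightarrow E_\beta$, there are $r_0\in(0,1]$ and $L>0$ such that $\bB_{E_\alpha}(v_*,r_0)\subset O_\alpha$ and
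\begin{equation}\label{lip}
\|\kA(x)-\kA(y)\|_{\kL(E_1,E_0)}+\|g(x)-g(y)\|_0\le L\|x-y\|_\alpha\,,\qquad x,y\in\bB_{E_\alpha}(0,r_0)\,.
\end{equation}
We have $\kA(0)=\bA$, while \eqref{a3}--\eqref{a4} give $g(0)=0$ and $\|g(x)\|_0=o(\|x\|_\alpha)$ as $x\to0$ in $E_\alpha$. Thus there is a function $\xi$ with $\xi(r)\to0$ as $r\to0$ and
\begin{equation}\label{small}
\|(\kA(x)-\bA)x+g(x)\|_0\le\xi(r)\|x\|_1\,,\qquad x\in E_1\,,\quad\|x\|_\alpha\le r\le r_0\,.
\end{equation}
The only linear tool in this section is the usual smoothing estimate for analytic semigroups.

\begin{lem}\label{L1}
If $r_0$ is small enough, there is $c>0$ such that, for $\|x\|_\alpha\le r_0$, $t>0$, and $\theta,\eta\in\{0,\alpha,1\}$ with $\theta\le\eta$,
\begin{equation}\label{sg}
\|\kA(x)^{-1}\|_{\kL(E_0,E_1)}\le c\,,\qquad\|e^{t\kA(x)}\|_{\kL(E_\theta,E_\eta)}\le c\,t^{\theta-\eta}e^{-\nu t}\,.
\end{equation}
\end{lem}

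\begin{proof}
Adding an element of $\kL(E_\beta,E_0)$ preserves the class $\kH(E_1,E_0)$, see \cite[I.Theorem 1.3.1]{Am95}. So $\bA$ generates an analytic semigroup, and by \eqref{a5} there is $\kappa>0$ such that $B=\nu+\bA$ satisfies
\[
|\lambda|\,\|(\lambda-B)^{-1}\|_{\kL(E_0)}+\|(\lambda-B)^{-1}\|_{\kL(E_0,E_1)}\le\kappa\,,\qquad\mathrm{Re}\,\lambda\ge0\,.
\]
If $2\kappa Lr_0\le1$, a Neumann series gives the same bound, with $2\kappa$, for $B=\nu+\kA(x)$. The choice $\lambda=\nu$ proves the first claim. The resolvent bound also implies that $B$ generates an analytic semigroup with
\[
\|e^{tB}\|_{\kL(E_0)}+t\,\|Be^{tB}\|_{\kL(E_0)}\le c(\kappa)\,,\qquad t>0\,,
\]
see \cite[Propositions 2.1.1 and 2.1.11]{L95}. By the choice $\lambda=0$, the norms $\|B\cdot\|_0$ and $\|\cdot\|_1$ are equivalent, uniformly in $x$. This proves the second claim for $\theta,\eta\in\{0,1\}$, and interpolation gives the remaining cases.
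\end{proof}

Set $\tau(t):=\min\{t,1\}$ and, for $u\in C([0,T],E_1)$,
\[
m(u,T):=\max_{0\le t\le T}e^{\omega t}\big(\|u(t)\|_\alpha+\tau(t)^{1-\alpha}\|u(t)\|_1\big)\,.
\]

\begin{prop}\label{P1}
There are $r\in(0,r_0]$ and $M\ge1$ such that, for every $T>0$ and every $u\in C([0,T],E_1)\cap C^1([0,T],E_0)$ satisfying \eqref{U},
\[
m(u,T)\le r\qquad\Longrightarrow\qquad m(u,T)\le M\|u(0)\|_\alpha\,.
\]
\end{prop}

\begin{proof}
Let $m:=m(u,T)\le r$. The numbers $r\in(0,r_0]$ and $\delta\in(0,1/2]$ are chosen at the end. Constants denoted by $c$ do not depend on $r$, $\delta$, $u$, $T$, or the time variables.

\smallskip
\noindent{\it The $E_\alpha$-norm.} Write \eqref{U} as $\dot u=\bA u+(\kA(u)-\bA)u+g(u)$. The variation-of-constants formula for $e^{t\bA}$, together with \eqref{small} and \eqref{sg}, gives
\[
e^{\omega t}\|u(t)\|_\alpha\le c\|u(0)\|_\alpha+c\,\xi(r)\,m\int_0^t(t-s)^{-\alpha}e^{-(\nu-\omega)(t-s)}\tau(s)^{\alpha-1}\,\rd s\,.
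\]
Since $\tau(s)^{\alpha-1}\le1+s^{\alpha-1}$, the integral is at most $\Gamma(1-\alpha)\big((\nu-\omega)^{\alpha-1}+\Gamma(\alpha)\big)$. Therefore
\begin{equation}\label{e1}
a:=\max_{0\le t\le T}e^{\omega t}\|u(t)\|_\alpha\le c\|u(0)\|_\alpha+c\,\xi(r)\,m\,.
\end{equation}

\smallskip
\noindent{\it The $E_1$-norm.} Fix $t\in(0,T]$ and put
\[
\tau:=\tau(t)\,,\qquad h:=\delta\tau\,,\qquad b:=m\,e^{-\omega t}\tau^{\alpha-1}\,.
\]
Let $s\in[t-h,t]$. Then $\tau(s)\ge\tau/2$ and $t-s\le1$, so that $\|u(s)\|_1\le cb$. By \eqref{U} and \eqref{lip}, also $\|\dot u(s)\|_0\le cb$. Hence \eqref{int} yields
\begin{equation}\label{hol}
\|u(t)-u(s)\|_\alpha\le c\,b\,(t-s)^{1-\alpha}\,.
\end{equation}
Now freeze the equation at time $t$. With $B:=\kA(u(t))$ we have $\dot u(s)=Bu(s)+g(u(t))+R(s)$, where
\[
R(s):=\big(\kA(u(s))-\kA(u(t))\big)u(s)+g(u(s))-g(u(t))\,.
\]
The variation-of-constants formula for $B$ on $[t-h,t]$ reads
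\[
u(t)=e^{hB}u(t-h)+B^{-1}(e^{hB}-1)g(u(t))+\int_{t-h}^te^{(t-s)B}R(s)\,\rd s\,.
\]
As $m\le1$, we have $1+b\le2\tau^{\alpha-1}$. Thus \eqref{lip} and \eqref{hol} imply
\[
\|R(s)\|_0\le c\,(1+b)\,b\,(t-s)^{1-\alpha}\le c\,b\,\tau^{\alpha-1}(t-s)^{1-\alpha}\,.
\]
By \eqref{sg}, the integral above therefore converges absolutely in $E_1$, and its $E_1$-norm is at most
\[
c\,b\,\tau^{\alpha-1}\int_{t-h}^t(t-s)^{-\alpha}\,\rd s=\frac{c}{1-\alpha}\,\delta^{1-\alpha}\,b\,.
\]
Applying \eqref{sg} to the other two terms and using $\|g(u(t))\|_0\le L\|u(t)\|_\alpha$, we obtain
\[
\|u(t)\|_1\le c\,h^{\alpha-1}\|u(t-h)\|_\alpha+c\|u(t)\|_\alpha+c\,\delta^{1-\alpha}b\,.
\]
Multiplication by $e^{\omega t}\tau^{1-\alpha}$ gives
\begin{equation}\label{e2}
e^{\omega t}\tau(t)^{1-\alpha}\|u(t)\|_1\le c\,\delta^{\alpha-1}a+c\,\delta^{1-\alpha}m\,.
\end{equation}

\smallskip
\noindent{\it Absorption.} By \eqref{e1} and \eqref{e2}, there is $c_*\ge1$, independent of $r$, $\delta$, $u$, and $T$, such that
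\[
m\le c_*\delta^{\alpha-1}\|u(0)\|_\alpha+c_*\big(\delta^{1-\alpha}+\delta^{\alpha-1}\xi(r)\big)\,m\,.
\]
Choose first $\delta$ with $c_*\delta^{1-\alpha}\le1/4$ and then $r$ with $c_*\delta^{\alpha-1}\xi(r)\le1/4$. The claim follows with $M:=2c_*\delta^{\alpha-1}$.
\end{proof}

A continuity argument finishes the proof.

\begin{proof}[Proof of Theorem~\ref{T2}]
Take $r$ and $M$ from Proposition~\ref{P1}. By Theorem~\ref{T1} we may decrease $r$ so that $t^+\ge T_*$ on $\bB_{E_\alpha}(v_*,r)$ for some $T_*>0$. Let $\ve_0:=r/(2M)$, $v^0\in\bB_{E_\alpha}(v_*,\ve_0)$, and $u:=v(\cdot;v^0)-v_*$.

For small $s>0$ we have $M\|u(s)\|_\alpha<r$, and $u(s+\cdot)$ has the regularity required in Proposition~\ref{P1}. The function
\[
T\mapsto m(u(s+\cdot),T)\,,\qquad0\le T<t^+(v^0)-s\,,
\]
is continuous and starts at $\|u(s)\|_\alpha<r$. It never takes the value $r$, since the proposition would then give $r\le M\|u(s)\|_\alpha<r$. So it stays below $r$ and, by the proposition again, is bounded by $M\|u(s)\|_\alpha$. In particular,
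\[
e^{\omega(t-s)}\big(\|u(t)\|_\alpha+\tau(t-s)^{1-\alpha}\|u(t)\|_1\big)\le M\|u(s)\|_\alpha\,,\qquad s\le t<t^+(v^0)\,.
\]
Letting $s\to0$ proves \eqref{stable} for $0<t<t^+(v^0)$. The solution thus remains in $\bB_{E_\alpha}(v_*,r)$, and \eqref{shift} gives $t^+(v^0)\ge t+T_*$ for all $t<t^+(v^0)$. Hence $t^+(v^0)=\infty$.
\end{proof}

\section{Examples}\label{Sec:4}

We illustrate the second summand in \eqref{stable} with the two periodic Muskat problems considered in \cite[Section 4]{MW20}. In both, the graph of $v$ separates two fluids in a porous medium of permeability $k$, and the evolution takes the form $\dot v+\Phi(v)v=0$. At $v_*=0$, conditions \eqref{a3}--\eqref{a4} hold trivially and $\bA=-\Phi(0)$. We use complex interpolation and write $H^s_0(\s)$ for the $2\pi$-periodic Sobolev functions with mean zero.

\begin{exmp}[No surface tension]
Let both fluids have viscosity $\mu$, and let the specific weight of the lower fluid exceed that of the upper one by $\Delta_\rho>0$. By \cite{MM17}, the map $\Phi:H_0^s(\s)\to\kH(H_0^2(\s),H_0^1(\s))$ is locally Lipschitz continuous for every $s\in(3/2,2)$, and $\omega_0=k\Delta_\rho/(2\mu)$. Fix such an $s$ and $\omega\in(0,\omega_0)$. Theorem~\ref{T2}, with $\alpha=s-1$ and $\gamma=\beta\in(1/2,\alpha)$, shows that small data $v^0\in H^s_0(\s)$ have global solutions with
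\[
\|v(t)\|_{H^s}+\min\{t,1\}^{2-s}\|v(t)\|_{H^2}\le Me^{-\omega t}\|v^0\|_{H^s}\,,\qquad t>0\,.
\]
\end{exmp}

\begin{exmp}[Positive surface tension]
Let the viscosities be $\mu_\pm$, the surface tension coefficient $\sigma>0$, and the vertical far-field velocity $V$. Allow $\Delta_\rho$ to have either sign, put $\Theta:=\Delta_\rho+(\mu_--\mu_+)V/k$, and assume $\sigma+\Theta>0$. By \cite{M18}, the map $\Phi:H_0^2(\s)\to\kH(H_0^3(\s),H_0^0(\s))$ is real-analytic, and $\omega_0=k(\sigma+\Theta)/(\mu_-+\mu_+)$. Fix $s\in(2,3)$ and $\omega\in(0,\omega_0)$. Taking $\alpha=s/3$ and $\gamma=\beta=2/3$, we obtain global solutions for small data $v^0\in H_0^s(\s)$, and
\[
\|v(t)\|_{H^s}+\min\{t,1\}^{1-s/3}\|v(t)\|_{H^3}\le Me^{-\omega t}\|v^0\|_{H^s}\,,\qquad t>0\,.
\]
\end{exmp}

\end{document}
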